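\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem*{result}{Main result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\adh}[1]{\overline{#1}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\rec}{rec}

\begin{document}
\title{Tower systems for linearly repetitive Delone sets\\ by nearest-point maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aliste-Prieto and Coronel proved that the hull of an aperiodic linearly repetitive Delone set carries a tower system whose transition matrices are strictly positive and bounded in size and norm. We give a short, self-contained proof. The tiles are the fibres of a composition of nearest-point maps, so they are nested by definition. The matrices are estimated by counting return vectors in two balls.
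\end{abstract}

\section{Introduction}

The atoms of a solid keep a definite distance from one another and leave no large holes, and a Delone set is a subset of $\RR^d$ with these two properties. To single out the most ordered aperiodic ones, Lagarias and Pleasants \cite{LP} introduced linear repetitivity: each patch of radius $S$ is found again within distance $O(S)$ of any point. Such a set $X$ is usually studied through its hull, a compact space of Delone sets on which $\RR^d$ acts by translation.

The symbolic counterparts of these hulls are the linearly recurrent subshifts, whose structure is described by a theorem of Durand (see \cite{Du,CDHM}).

\begin{thm}
An aperiodic linearly recurrent subshift has a nested sequence of Kakutani--Rohlin partitions whose transition matrices are strictly positive and belong to a finite set.
\end{thm}

For Delone sets, the role of these partitions is played by the tower systems of Bellissard, Benedetti and Gambaudo \cite{BBG,BG}. Aliste-Prieto and Coronel \cite{AC} extended Durand's theorem to that setting, and our purpose is to simplify the proof of their result.

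\begin{result}[\emph{cf.} Theorem \ref{thm:main}]
The hull of an aperiodic linearly repetitive Delone set has a tower system such that, for some $M>0$ and all $n\geq1$,
\begin{enumerate}[(i)]
\item no level has more than $M$ boxes;
\item each box of level $n$ crosses all the boxes of level $n-1$, and makes at most $M$ crossings in all.
\end{enumerate}
\end{result}

The proof in \cite{AC} builds a Voronoi box decomposition at every scale and deforms it to fit the previous level. It then shows that the deformed tiles still form a box decomposition. Bounds on several radii are carried through an induction so that the deformation can be repeated.

We use a single formula instead. Let $\pi_n$ send each point of $\RR^d$ to the nearest return vector of scale $n$. The tiles of level $n$ are the fibres of
\[
\pi_n\circ\cdots\circ\pi_1\circ\pi_0 .
\]
The fibres of a map form a partition, and the fibres of successive compositions are nested, so there is nothing to deform. The size of the tiles is given by one geometric series. The transition matrix of level $n$ is read from $\pi_n$ alone, without reference to the shape or volume of the tiles. We also obtain the quantitative form of the theorem \cite[Theorem 3.4]{AC}, with slightly better constants. Apart from the elementary topology of the hull, no outside result is used.

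Up to the rule for breaking ties, our tiles are those of \cite{AC}; the simplification lies in the argument. Grouping small tiles around the nearest return vector is an idea present in \cite{BBG,AC}, and related constructions appear in \cite{Fo,GMPS}. Organizing a hierarchy by a nearest-parent map, and controlling it by a geometric series, is borrowed from the construction of dyadic cubes in metric spaces by Christ \cite{Ch}, in the form given by K\"aenm\"aki, Rajala and Suomala \cite{KRS} (see also \cite{HK}). The separation of return vectors in Lemma \ref{lem:net} is the known repulsion property \cite{So,Le}, whose proof we include. For applications of the theorem, which we do not revisit, see \cite{AC,ACCDP,TZ}.

Section \ref{sec:back} fixes notation and estimates the return vectors. Section \ref{sec:towers} recalls tower systems and deduces the main result from Theorem \ref{thm:boxes}, which is proved in Section \ref{sec:constr}.

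\section{Background}\label{sec:back}

Open and closed Euclidean balls are written $B_S(x)$ and $\adh B_S(x)$, and the centre is omitted when it is $0$. Two subsets of $\RR^d$ \emph{agree up to radius $S$} if they have the same intersection with $\adh B_S$.

\subsection{Delone sets.}
A set $X\subseteq\RR^d$ is a \emph{Delone set} if it meets all balls of some fixed radius and its points are at least $\eta$ apart, for some $\eta>0$. It is \emph{aperiodic} if $X+v=X$ forces $v=0$. It is \emph{linearly repetitive} with constant $L>1$ if, for all $x\in X$ and $S\geq\eta$, every closed ball of radius $LS$ contains a point $y$ such that $X-y$ and $X-x$ agree up to radius $S$. Some lower bound on $S$ is needed because small balls miss $X$; changing that bound only changes $L$.

From now on $X$ is aperiodic and linearly repetitive with constant $L$. After a translation we may assume that $0\in X$.

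Two Delone sets are close if, after small translations, they agree up to a large radius. The \emph{hull} $\Omega$ is the closure of $\{X-v\mid v\in\RR^d\}$ in this topology. It is a compact metric space on which translations act continuously. For every $S$, each $Y\in\Omega$ agrees up to radius $S$ with some translate of $X$.

\subsection{Local transversals and return vectors.}\label{sec:transv}
Let $\Omega^0=\{Y\in\Omega\mid 0\in Y\}$. For $Y\in\Omega^0$, the \emph{cylinder} $C_{Y,S}$ consists of the elements of $\Omega$ that agree with $Y$ up to radius $S$. The cylinders are compact and form a basis of clopen sets of $\Omega^0$, and there are finitely many for each $S$.

Our \emph{local transversals} are the nonempty clopen subsets $C$ of $\Omega^0$. For such a set, $D\subseteq\RR^d$ and $Y\in\Omega$, put
\[
C[D]=\{Z-x\mid Z\in C,\ x\in D\},\qquad
\R_C(Y)=\{x\in\RR^d\mid Y-x\in C\}.
\]
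If $D$ is open, then $C[D]$ is open in $\Omega$ (see \cite{KP} for these standard facts). The points of $\R_C(Y)$ are the \emph{return vectors} of $Y$ to $C$, and they belong to $Y$. The \emph{recognition radius} $\rec(C)$ is the infimum of the $S$ such that $C_{Z,S}\subseteq C$ for all $Z\in C$.

\begin{lemma}\label{lem:net}
Let $C=C_{Z,S}$ with $Z\in\Omega^0$ and $S\geq\eta$, and let $Y\in\Omega$. Then $\R_C(Y)$ meets every closed ball of radius $LS$, and its points are more than $S/L$ apart.
\end{lemma}

\begin{proof}
The first claim is linear repetitivity, because $Y$ and $Z$ agree with translates of $X$ up to any radius.

Suppose that $x$ and $x+v$ lie in $\R_C(Y)$ and $0<\norm v\leq S/L$. Then $\norm v\geq\eta$. Given $z\in X$, the first claim provides $z'\in\adh B_{L\norm v}(x)\subseteq\adh B_S(x)$ such that $Y-z'$ and $X-z$ agree up to radius $\norm v$. In particular $z'\in Y$. Since $Y-x$ and $Y-x-v$ agree up to radius $S$, we get $z'+v\in Y$, and hence $z+v\in X$. Thus $X+v\subseteq X$. Exchanging $x$ and $x+v$ gives $X-v\subseteq X$, which contradicts aperiodicity.
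\end{proof}

\section{Tower systems}\label{sec:towers}

The definitions in this section are those of \cite[Section 3]{AC}, which follows \cite{BBG,BG}.

\subsection{Box decompositions.}
Let $C$ be a local transversal and $D$ a bounded open set containing $0$. The set $C[D]$ is a \emph{box} if $(x,Y)\mapsto Y-x$ is a homeomorphism from $D\times C$ onto it. By Section \ref{sec:transv} this map is always continuous and open, so only injectivity needs checking. Boxes are open, and by compactness the closure of $C[D]$ is $C[\adh D]$.

A \emph{box decomposition} is a finite family of pairwise disjoint boxes $C_i[D_i]$ whose closures cover $\Omega$. Its \emph{tiles} are the translates of the sets $\adh{D_i}$, which need not be connected.

\subsection{Properly nested box decompositions.}
Given box decompositions $\B=\{C_j[D_j]\}_j$ and $\B'=\{C'_i[D'_i]\}_i$, let
\[
O_{i,j}=\{x\in D'_i\mid C'_i-x\subseteq C_j\}.
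\]
One says that $\B'$ is \emph{zoomed out} of $\B$ when the following hold.
\begin{enumerate}[(Z.1)]
\item For $x\in\adh{D'_i}$ and $y\in\adh{D_j}$, if $C'_i-x$ meets $C_j-y$, then it is contained in $C_j-y$.
\item For each $x\in\partial D'_i$ we have $C'_i-x\subseteq C_j-y$ for some $j$ and some $y\in\partial D_j$.
\item Each $B'\in\B'$ meets some $B\in\B$ with $\partial B\cap\partial B'=\emptyset$.
\item Each $\adh{D'_i}$ is the union of the sets $\adh{D_j}+x$, over all $j$ and all $x\in O_{i,j}$, and these sets have pairwise disjoint interiors.
\item $\bigcup_iC'_i\subseteq\bigcup_jC_j$.
\end{enumerate}
Condition (Z.3) concerns all the tiles of the box $B$ at once. In \cite{AC} it is interpreted, and verified in the proof of Lemma 4.3, as a condition on a single tile:
\begin{enumerate}
\item[(Z.3$'$)] For each $i$ there are $j$ and $x\in O_{i,j}$ such that $\adh{D_j}+x\subseteq D'_i$.
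\end{enumerate}
We shall prove the theorem under both readings.

\subsection{Tower systems.}
A \emph{tower system} is a sequence of box decompositions $\B_n=\{C_{n,i}[D_{n,i}]\}_{i=1}^{t_n}$, $n\geq0$, each zoomed out of the one before. It is \emph{adapted} to a decreasing sequence $(C_n)$ of local transversals with diameters tending to $0$ if $C_n=\bigcup_iC_{n,i}$ for all $n$. Write $O^{(n)}_{i,j}$ for the sets $O_{i,j}$ of the pair $\B_{n-1},\B_n$. The number $m^{(n)}_{i,j}=\#O^{(n)}_{i,j}$ counts how often box $i$ of level $n$ \emph{crosses} box $j$ of level $n-1$, and $M_n=(m^{(n)}_{i,j})$ is the \emph{transition matrix}.

For the rest of the paper, fix $s_0\geq\eta$ and $K\geq6L^3$, and set
\begin{gather*}
s_n=K^ns_0,\qquad k_n=(2L+1)s_n,\qquad C_n=C_{X,s_n},\\
\theta=\frac{L}{K-1},\qquad K_1=\frac1{2L}-\theta,\qquad K_2=L+\theta .
\end{gather*}
Since $K-1>4L^2$ and $2L+1<3L$, we have
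\begin{equation}\label{eq:const}
\theta<\frac1{4L}<K_1,\qquad K_2s_{n-1}=\theta s_n,\qquad
Lk_{n-1}<\frac{3L^2}{K}s_n\leq\frac{s_n}{2L}.
\end{equation}
In particular $s_n<k_n<s_{n+1}$.

\begin{thm}\label{thm:boxes}
For each $n\geq0$, let $C_{n,1},\dots,C_{n,t_n}$ be a partition of $C_n$ into nonempty sets such that
\begin{equation}\label{eq:P}
C_{Y,s_{n+1}}\subseteq C_{n,i}\subseteq C_{Y,k_n}\qquad\text{for all }Y\in C_{n,i}.
\end{equation}
Then there are box decompositions $\B_n=\{C_{n,i}[D_{n,i}]\}_{i=1}^{t_n}$ such that each pair $\B_{n-1},\B_n$ satisfies {\rm(Z.1), (Z.2), (Z.4)} and {\rm(Z.5)}, and
\begin{equation}\label{eq:radii}
B_{K_1s_n}\subseteq D_{n,i}\subseteq B_{K_2s_n}.
\end{equation}
Moreover, for $n\geq1$ and $Y\in C_{n,i}$,
\begin{equation}\label{eq:O}
\R_{C_{n-1,j}}(Y)\cap\adh B_{s_n/(2L)}\ \subseteq\ O^{(n)}_{i,j}\ \subseteq\ \R_{C_{n-1,j}}(Y)\cap\adh B_{Ls_n}.
\end{equation}
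\end{thm}

We prove this in Section \ref{sec:constr}.

\subsection{Tower systems with uniformly bounded transition matrices.}

\begin{thm}\label{thm:main}
Let $M=(2L^2K+1)^d$. Consider the following properties of a tower system adapted to $(C_n)$, each required at every level:
\begin{enumerate}[(i)]
\item all entries of $M_n$ are strictly positive;
\item $t_n\leq M$, and every row sum of $M_n$ is at most $M$;
\item $C_{n+1}\subseteq C_{n,1}$, and \eqref{eq:radii} holds.
\end{enumerate}
\begin{enumerate}[(a)]
\item With {\rm(Z.3)} read as {\rm(Z.3$'$)}, there is such a tower system for every $K\geq6L^3$, and it also satisfies $\rec(C_{n,i})\leq(2L+1)s_n$.
\item With {\rm(Z.3)} read literally, there is such a tower system for every $K\geq12L^3$.
\end{enumerate}
\end{thm}

Either part gives the main result under the corresponding reading. Part (a) recovers Theorems 3.4 and 3.6 of \cite{AC}, where $K\geq6L(L+1)^2$, the constant $K_2$ is the same, and $K_1$ is smaller.

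\begin{proof}
Both systems come from Theorem \ref{thm:boxes}. We first note that (i) implies (ii) for any partition. Fix $n\geq1$ and $Y\in C_{n,i}$. By \eqref{eq:O}, the $i$-th row sum of $M_n$ is at most the number of points of $\R_{C_{n-1}}(Y)$ in $\adh B_{Ls_n}$. By Lemma \ref{lem:net}, the balls of radius $s_{n-1}/(2L)$ around these points are disjoint. They lie in a ball of radius $Ls_n+s_{n-1}/(2L)$, so there are at most $M$ of them. If the row has no zero entry, its length $t_{n-1}$ is then at most $M$ as well.

(a) Partition $C_n$ into its cylinders of radius $k_n$, with $C_{n,1}=C_{X,k_n}$. Then \eqref{eq:P}, (iii) and the bound on $\rec(C_{n,i})$ hold. By Lemma \ref{lem:net}, the set $\R_{C_{n-1,j}}(Y)$ meets $\adh B_{Lk_{n-1}}\subseteq\adh B_{s_n/(2L)}$, so (i) follows from \eqref{eq:O}. Finally, \eqref{eq:const} and \eqref{eq:radii} give
\begin{equation}\label{eq:centre}
\adh{D_{n-1,1}}\subseteq\adh B_{\theta s_n}\subseteq D_{n,i}\qquad\text{for all }i.
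\end{equation}
As $C_n\subseteq C_{n-1,1}$, we have $0\in O^{(n)}_{i,1}$, and (Z.3$'$) follows.

(b) Now let $C_{n,1}=C_{n+1}$, and let the other parts be the nonempty sets $C_{Z,k_n}\setminus C_{n+1}$ with $Z\in C_n$. Again \eqref{eq:P}, (iii) and \eqref{eq:centre} hold, and $0\in O^{(n)}_{i,1}$.

Since $Lk_{n-1}<s_n/(4L)$, the set $\adh B_{s_n/(2L)}\setminus\{0\}$ contains a closed ball of radius $Lk_{n-1}$. By Lemma \ref{lem:net}, this ball contains a return vector of $Y$ to each cylinder $C_{Z,k_{n-1}}$. By the same lemma it contains none to $C_n$, because $0$ is one. So \eqref{eq:O} gives $m^{(n)}_{i,j}>0$ for $j\neq1$ too.

The box $B=C_n[D_{n-1,1}]$ of level $n-1$ contains $C_n$, so it meets every box of level $n$. By \eqref{eq:centre}, its closure lies in the union of the boxes of level $n$. These boxes are open and disjoint, so their union meets none of their boundaries. This proves (Z.3).
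\end{proof}

\section{The nearest-point construction}\label{sec:constr}

Fix partitions as in Theorem \ref{thm:boxes}. For $Y\in\Omega$, write $Y_n=\R_{C_n}(Y)$, so that $Y_0\supseteq Y_1\supseteq\cdots$. For $z\in\RR^d$, let $\pi^Y_n(z)$ be the point of $Y_n$ nearest to $z$, choosing the lexicographically first one in case of a tie. Put
\[
\varphi^Y_n=\pi^Y_n\circ\cdots\circ\pi^Y_0,\qquad\varphi^Y_{-1}=\mathrm{id}.
\]
Distances and the lexicographic order are translation invariant, so
\begin{equation}\label{eq:equiv}
\varphi^{Y-v}_n(z-v)=\varphi^Y_n(z)-v .
\end{equation}

For $Y\in C_n$, consider the two fibres over the point $0\in Y_n$:
\[
V_n(Y)=\{z\mid\pi^Y_n(z)=0\},\qquad F_n(Y)=\{z\mid\varphi^Y_n(z)=0\}.
\]
Lemma \ref{lem:net} gives
\begin{equation}\label{eq:V}
\adh B_{s_n/(2L)}\subseteq V_n(Y)\subseteq\adh B_{Ls_n}.
\end{equation}
A point $z$ lies in $F_n(Y)$ exactly when $\varphi^Y_{n-1}(z)\in V_n(Y)$. Hence $F_0(Y)=V_0(Y)$ and, by \eqref{eq:equiv}, for $n\geq1$ we have the finite disjoint union
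\begin{equation}\label{eq:nest}
F_n(Y)=\bigsqcup_{c\in Y_{n-1}\cap V_n(Y)}\bigl(F_{n-1}(Y-c)+c\bigr).
\end{equation}

The radius $k_n=2Ls_n+s_n$ is chosen for the following reason. If $Y,Z\in C_{n,i}$ and $\norm v\leq2Ls_n$, then $Y-v$ and $Z-v$ agree up to radius $s_n$. By the definition of $C_n$ and by \eqref{eq:P} at level $n-1$, it follows that
\begin{equation}\label{eq:local}
\R_C(Y)\cap\adh B_{2Ls_n}=\R_C(Z)\cap\adh B_{2Ls_n}
\end{equation}
for $C=C_n$ and, when $n\geq1$, for every $C=C_{n-1,j}$.

\begin{lemma}\label{lem:fibre}
Let $Y\in C_{n,i}$. Then
\begin{enumerate}[(i)]
\item $B_{K_1s_n}\subseteq F_n(Y)\subseteq B_{K_2s_n}$;
\item $F_n(Y)$ depends only on $n$ and $i$;
\item $F_n(Y)$ is contained in the closure of its interior.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:net}, the map $\varphi^Y_{n-1}$ moves each point by at most $L(s_0+\dots+s_{n-1})<\theta s_n$. Combine this with \eqref{eq:V}.

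(ii) Let $Z\in C_{n,i}$ and $z\in V_n(Y)$. Any point that is at least as close to $z$ as $0$ is lies in $\adh B_{2Ls_n}$, where $Y_n$ and $Z_n$ coincide by \eqref{eq:local}. So $z\in V_n(Z)$, and by symmetry $V_n(Y)=V_n(Z)$. This settles $n=0$. For $n\geq1$, by \eqref{eq:local} the same points $c$ occur in \eqref{eq:nest} for $Y$ and for $Z$, and $Y-c$ and $Z-c$ lie in the same part $C_{n-1,j}$. The claim follows by induction.

(iii) The property passes to unions, so by \eqref{eq:nest} we may take $n=0$. Let $z\in V_0(Y)$ and $0\leq t<1$. For $y\in Y_0\setminus\{0\}$ we have $2\langle z,y\rangle\leq\norm y^2$, hence $2\langle tz,y\rangle<\norm y^2$. So $0$ is the only point of $Y_0$ nearest to $tz$. As $Y_0$ is locally finite, $tz$ is interior to $V_0(Y)$. Let $t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boxes}.]
Let $D_{n,i}$ be the interior of $F_n(Y)$, for any $Y\in C_{n,i}$. By Lemma \ref{lem:fibre}, it is well defined, satisfies \eqref{eq:radii}, and has the same closure as $F_n(Y)$. By \eqref{eq:P}, each $C_{n,i}$ is a local transversal.

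\medskip\noindent\textbf{Step 1: $\B_n$ is a box decomposition.}
By \eqref{eq:equiv}, each $W\in\Omega$ can be written in exactly one way as $Y-x$ with $Y\in C_n$ and $x\in F_n(Y)$, namely with $x=-\varphi^W_n(0)$. Uniqueness shows that the sets $C_{n,i}[D_{n,i}]$ are pairwise disjoint boxes. Existence shows that their closures $C_{n,i}[\adh{D_{n,i}}]$ cover $\Omega$.

\medskip\noindent\textbf{Step 2: the crossings.}
Let $n\geq1$ and $Y\in C_{n,i}$. We claim that
\begin{equation}\label{eq:cross}
O^{(n)}_{i,j}=\R_{C_{n-1,j}}(Y)\cap V_n(Y),
\end{equation}
which gives \eqref{eq:O} by \eqref{eq:V}. If $c$ belongs to the right-hand side, then $C_{n,i}-c\subseteq C_{n-1,j}$ by \eqref{eq:local}, and $c\in D_{n-1,j}+c\subseteq D_{n,i}$ by \eqref{eq:nest}. Conversely, let $c\in O^{(n)}_{i,j}$. Then $c\in\R_{C_{n-1,j}}(Y)\subseteq Y_{n-1}$, so $\varphi^Y_{n-1}(c)=c$. Therefore $c\in F_n(Y)$ means that $c\in V_n(Y)$.

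\medskip\noindent\textbf{Step 3: nesting.}
Condition (Z.5) is the inclusion $C_n\subseteq C_{n-1}$. Condition (Z.4) follows from \eqref{eq:cross} on taking closures in \eqref{eq:nest}, since the closures of disjoint open sets have disjoint interiors.

For (Z.2), let $x\in\partial D_{n,i}$. By (Z.4), $x=y+c$ for some $j$, some $y\in\adh{D_{n-1,j}}$ and some $c\in O^{(n)}_{i,j}$. Then $C_{n,i}-x\subseteq C_{n-1,j}-y$. Also $y\in\partial D_{n-1,j}$, because $D_{n-1,j}+c\subseteq D_{n,i}$ and $x\notin D_{n,i}$.

For (Z.1), let $x\in\adh{D_{n,i}}$ and $y\in\adh{D_{n-1,j}}$. By \eqref{eq:const} and \eqref{eq:radii},
\[
\norm{x-y}\leq(L+2\theta)s_n\leq2Ls_n .
\]
So by \eqref{eq:local}, if $Y-(x-y)\in C_{n-1,j}$ for one $Y\in C_{n,i}$, the same is true for all of them.
\end{proof}

\end{document}
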